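\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\def\Ga{\Gamma}\def\ga{\gamma}\def\La{\Lambda}\def\Om{\Omega}
\def\H{\mathbb H}\def\R{\mathbb R}\def\C{\mathbb C}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\n{\mathfrak n}

\title{Eisenstein classes for cusps of lower rank and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n/2\le q\le n$ we find a finite dimensional representation $V$ such that, for every torsion free Kleinian group $\Ga<\Isom^+(\H^{n+1})$, the cusps of rank at least $q$ give linearly independent classes in $H^q(\Ga,V)$. Nothing else is assumed about the cusps. Using $\ell^2$-coefficients, we also show that a Kleinian group of type $FP_q$ with critical exponent less than $2q$ has finitely many bounded cusps of finite holonomy and rank at least $q$. The constant $2q$ is optimal for every $q$. Our examples disprove a conjecture of Liu and Wang for cusps of every rank $k\ge3$.
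\end{abstract}

\maketitle

\section{Introduction}

A Kleinian group is a discrete subgroup $\Ga$ of $G=\Isom^+(\H^{n+1})$. Its cusps are the conjugacy classes of maximal parabolic subgroups, and we fix representatives $\Ga_i$ for them. For $n=2$, Sullivan \cite{Su} proved that a finitely generated Kleinian group has finitely many cusps. Kapovich \cite{Ka95} found a counterexample with cusps of rank one for $n=3$. Italiano, Martelli and Migliorini \cite{IMM} found counterexamples with cusps of full rank for $4\le n\le7$, finitely presented for $n=6,7$.

Finiteness returns when the critical exponent $\delta(\Ga)$, the abscissa of convergence of the Poincar\'e series $\sum_\ga e^{-sd(o,\ga o)}$, is small. Liu and Wang \cite{LW23} treat $\delta(\Ga)<1$; see \cite{LW26,Ho} for later work in this range. Kapovich's bound on relative homological dimension \cite{Ka09} implies that the homology of the cusps injects into that of $\Ga$ in degree $q\ge2$ when $\delta(\Ga)<q$.

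One can count cusps by studying the restriction maps
\[r_i:H^q(\Ga,V)\to H^q(\Ga_i,V).\]
Adapting the Eisenstein series of Harder \cite{Ha}, Liu and Wang \cite{LW} showed that a class of degree $n$ on a cusp of rank $n$ extends to a class on $\Ga$ which vanishes on the other cusps. Their coefficients are adjoint, or trivial if the Poincar\'e series converges at $n$. They asked about lower degrees, lower ranks and other coefficients. They also conjectured that a finitely generated group with $\delta(\Ga)<k$ has finitely many cusps of rank $k$.

Lower rank brings two difficulties. A cusp need not be \emph{bounded}, that is, $\Ga_i$ need not act cocompactly on the limit set minus its fixed point. Also its \emph{holonomy}, the closure of the group of rotational parts of $\Ga_i$, may be infinite. In that case there may be no precisely invariant horoball, and the Eisenstein series may diverge for every exponent. Our main theorem allows both.

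\begin{theorem}\label{thm:main}
Let $n/2\le q\le n$. There is a finite dimensional representation $V$ of $G$, depending only on $n$ and $q$, with the following property. For every torsion free Kleinian group $\Ga<G$, one can attach to each cusp $\Ga_i$ of rank at least $q$ a class $E_i\in H^q(\Ga,V)$ such that
\begin{enumerate}
\item $r_i(E_i)\ne0$, and the classes $E_i$ are linearly independent;
\item if $q>n/2$, then $r_j(E_i)=0$ for all $j\ne i$.
\end{enumerate}
\end{theorem}

With a condition on the cusps, all of their classes extend. The case $q=n$ of the next theorem recovers the cohomology classes of \cite[Theorems 1.1 and 1.2]{LW}.

\begin{theorem}\label{thm:onto}
Let $\Ga<G$ be torsion free and discrete, let $V$ be irreducible of highest weight $(\lambda_1,\lambda_2,\dots)$, let $n/2<q\le n$, and put $s=q+\lambda_{n-q+1}$. Let $I$ be a set of cusps, each satisfying one of the following:
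\begin{enumerate}
\item it is bounded, and the Poincar\'e series of $\Ga$ converges at $s$;
\item it has finite holonomy, $q<n<s$, and $\lambda_1=\lambda_{n-q}$.
\end{enumerate}
Given any classes $\alpha_i\in H^q(\Ga_i,V)$, $i\in I$, there is $E\in H^q(\Ga,V)$ with $r_i(E)=\alpha_i$ for $i\in I$ and $r_j(E)=0$ for $j\notin I$.
\end{theorem}

Throughout, type $FP_q$ is meant over $\Q$. Thus $FP_1$ means finitely generated, and finitely presented groups are of type $FP_2$.

\begin{corollary}\label{cor:cusp}
With $\Ga$ and $V$ as in Theorem \ref{thm:main}, there are at most $\dim H^q(\Ga,V)$ cusps of rank at least $q$. A Kleinian group in $G$ of type $FP_{\lceil n/2\rceil}$ has finitely many cusps of rank at least $n/2$.
\end{corollary}

The examples above show that the bound on the rank cannot be lowered for $n=3$, and that the finiteness assumption cannot be weakened to the next lower type for $n=4,6$. Using $\ell^2$-coefficients, we can replace the dimension by the critical exponent for a class of cusps which includes all those of full rank. For these cusps, this doubles the range $\delta(\Ga)<q$ given by \cite{Ka09}.

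\begin{theorem}\label{thm:l2}
Let $q\ge1$. A Kleinian group of type $FP_q$ with $\delta(\Ga)<2q$ has finitely many bounded cusps of finite holonomy and rank at least $q$.
\end{theorem}

\begin{theorem}\label{thm:ex}
Let $1\le q\le k$ and $\epsilon>0$. Suppose that $n\ge 3k+2q+1$, or that $q=1$ and $n\ge\max(3,k)$. There is a torsion free Kleinian group $\Ga<G$ of type $FP_q$ which has infinitely many bounded cusps of finite holonomy and rank $k$, and satisfies
\[\delta(\Ga)<\max(2q,k/2)+\epsilon.\]
If $q=k$ and $n\ge5k+1$, then $\Ga$ can be chosen of type $FP_\infty$.
\end{theorem}

A cusp of rank $k$ forces $\delta(\Ga)\ge k/2$. So $\max(2q,k/2)$ is the exact infimum of the critical exponents of such groups, as the dimension varies. Taking $q=1$ shows that \emph{the conjecture of Liu and Wang fails whenever $3\le k\le n$}. Kapovich \cite[Section 2]{Ka09} asked whether a Kleinian group of finite type has finitely many cusps of rank at least two. The last assertion gives a negative answer over $\Q$.

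To prove Theorem \ref{thm:main}, we truncate a closed form at horizontal distance $R$ from the core of the cusp before summing over $\Ga$. The sum converges but is not closed. A suitable truncation makes its differential decay with an exponent which we can choose independently of the growth of the form. This exponent is large enough to make the error vanish as $R\to\infty$.

\subsection*{Organization of the paper}
Section \ref{sec:pre} contains estimates for cusps and background on cohomology. Section \ref{sec:forms} constructs and truncates forms on one cusp. Section \ref{sec:eis} proves Theorems \ref{thm:main} and \ref{thm:onto} and Corollary \ref{cor:cusp}. Theorems \ref{thm:l2} and \ref{thm:ex} are proved in Sections \ref{sec:l2} and \ref{sec:ex}. Section \ref{sec:further} records what we do not prove.

\section{Preliminary}\label{sec:pre}

Until Section \ref{sec:ex}, $\Ga$ is torsion free.

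\subsection{Geometry of a cusp}
We use the upper half-space $\{(x,y):x\in\R^n,\ y>0\}$ with $o=(0,1)$. Let $P=\Ga_i$ be a cusp of rank $k$ fixing $\infty$. By Bieberbach's theorem, we can write $x=(u,z)\in\R^k\times\R^{n-k}$ so that $P$ acts cocompactly on $\R^k=\{z=0\}$. A normal subgroup $P_0\cong\Z^k$ of finite index acts there by translations. Write $g(x)=A_gx+b_g$ for $g\in P$. The holonomy $\Theta$ is the closure of $\{A_g\}$. Its identity component is a torus in $\SO(n-k)$, of dimension $h\le(n-k)/2$. Put
\[\theta=\frac{h}{k+h}<1.\]
Then $\theta=0$ if $\Theta$ is finite, and $\theta\le1/3$ if $k\ge n/2$.

Let $T=T_i$ be the set of points moved less than the Margulis constant by some nontrivial element of $P$. The sets $\ga T_j$, for all $j$ and $\ga\in\Ga/\Ga_j$, form a locally finite disjoint family. For $n=3$, compare the first part of the next lemma with \cite{EZ}.

\begin{lemma}\label{lem:pack}
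There is $C$ such that the following hold for large $R$ and $b=CR^\theta$.
\begin{enumerate}
\item The unit ball about any point with $|z|\le2R$ and $y\ge b$ lies in $T$.
\item For $s>n$ and all $p\in\H^{n+1}$ we have $\sum y(\ga p)^s\le C_sb^s$. The sum is over those $\ga\in P\backslash\Ga$ with $\ga p\notin T$ and $|z(\ga p)|\le2R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=R^{\theta-1}$. The group $\Theta$ is covered by $O(\eta^{-h})=O(R^{k\theta})$ sets of diameter $\eta$. By the pigeonhole principle, some $g\in P_0\setminus\{1\}$ has $|b_g|=O(R^\theta)$ and $\|A_g-1\|\le\eta$. A point $(u',z',y')$ of the unit ball has $y'\ge y/e$ and $|z'|\le2R+2y$. It is moved by at most $(|b_g|+\eta|z'|)/y'=O(R^\theta/y+\eta)$. This proves (1).

For each term in (2) we now have $y(\ga p)<b$. The point $\ga^{-1}(x(\ga p),b)$ is at distance $\log(b/y(\ga p))$ from $p$, and the unit ball about it lies in $\ga^{-1}T$. These balls are disjoint. Hence $\sum(y(\ga p)/b)^s$ is at most a constant times $\int_{\H^{n+1}}e^{-sd(p,\cdot)}<\infty$.
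\end{proof}

In the coordinates of the $j$-th cusp, fix $t_j$ with $Z_j=\{z=0,\ y\ge t_j\}\subset T_j$.

\begin{lemma}\label{lem:bdd}
Suppose $P\ne\Ga$ is bounded. Let $Z$ be a compact set or one of the $Z_j$. Then $|z|$ and $y$ are bounded on $\Ga Z\setminus T$, and for $s>0$ and $p\in Z$,
\[\sum_{\ga\in P\backslash\Ga,\ \ga p\notin T}y(\ga p)^s\le C\sum_{\ga\in\Ga}(\cosh d(o,\ga p))^{-s}.\]
\end{lemma}

\begin{proof}
The set $\Ga Z$ is within bounded distance of the convex hull of the limit set. For $Z_j$, this is seen from the vertical geodesics over the $\Ga_j$-orbit of a finite limit point. The hull lies in $\{|z|\le C\}$, so $|z|\le C(1+y)$ on $\Ga Z$. Outside $T$ we have $y\le C(1+|z|)^\theta$ by Lemma \ref{lem:pack}. Thus both are bounded. Choose coset representatives with $u(\ga p)$ bounded too. Then $\cosh d(o,\ga p)\le C/y(\ga p)$.
\end{proof}

\subsection{Vector-valued differential forms}
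Let $V$ be a finite dimensional complex representation of $G$. The $\Ga$-invariant $V$-valued forms on $\H^{n+1}$ compute $H^*(\Ga,V)$. The notation $\ga^*\omega$ includes the action of $\ga^{-1}$ on the coefficients.

Let $n_x\in G$ be translation by $x$, with generator $X_x$, and let $a_y$ be dilation by $y$. Write $V=\bigoplus_{w\in\Z}V_w$, where $a_y^{-1}$ acts on $V_w$ by $y^w$. We call $w$ the \emph{order}. Note that $X_xV_w\subset V_{w-1}$. Choose an inner product invariant under the stabilizer of $o$ for which the $V_w$ are orthogonal. The formula $|v|_{go}=|g^{-1}v|$ then gives a $G$-invariant pointwise norm on forms.

We view a $q$-form $\omega$ on $\R^n$ as a form on $\H^{n+1}$ by pulling back, and write $\omega=n_x\hat\omega(x)$. Then
\[\widehat{d\omega}=(d+\partial)\hat\omega,\qquad \partial=\sum_a dx_a\wedge X_{e_a},\qquad \partial^2=d\partial+\partial d=0.\]
The form is $P$-invariant if and only if $\hat\omega(gx)=A_g\cdot\hat\omega(x)$ for $g\in P$. If $\hat\omega$ has order $w$, then
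\begin{equation}\label{eq:norm}
|\omega|_{(x,y)}=y^{q+w}|\hat\omega(x)|.
\end{equation}
Derivatives of $\omega$ in the invariant norm are bounded by sums of terms $Cy^{q+w+|\beta|}|D^\beta\hat\omega|$, since the vector fields $y\,\partial/\partial x_a$ and $y\,\partial/\partial y$ are invariant under translations and dilations.

\subsection{Lie algebra cohomology}
The complex $(\La^*(\R^k)^*\otimes V,\partial)$ computes $H^*(\n_k,V)$, where $\n_k$ is the Lie algebra of translations of $\R^k$. This cohomology is graded by order. We need the following case of Kostant's theorem.

\begin{theorem}[\cite{Ko}]\label{thm:kostant}
If $V$ is irreducible of highest weight $\lambda$ and $n/2<q\le n$, then $H^q(\n_n,V)$ is concentrated in order $\lambda_{n-q+1}$.
\end{theorem}

Fix an $\SO(n)$-equivariant map $\kappa$ on $\La^*(\R^n)^*\otimes V$ which lowers degree by one, raises order by one, and satisfies $\partial\kappa\partial=\partial$.

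The map $c\mapsto n_uc$ induces the van Est isomorphism
\begin{equation}\label{eq:vE}
H^q(\n_k,V)^\Theta\cong H^q(P,V).
\end{equation}
Indeed, the rotations $A_g$, $g\in P_0$, commute with each other and with the $n_u$. Their nontrivial joint eigenspaces contribute nothing to $H^*(P_0,V)$, since nontrivial characters of $\Z^k$ have no cohomology. On their fixed space $P_0$ acts unipotently, and the five lemma reduces the comparison to trivial coefficients. Taking invariants under $P/P_0$ gives \eqref{eq:vE}. In particular, $H^q(P,V)$ is graded by order.

Let $c$ be a functional on $H^q(P,V)$ which vanishes in orders less than $l$. Represent it by a $\Theta$-invariant functional on $\La^q(\R^k)^*\otimes V$ vanishing on coboundaries and in orders less than $l$. A $P$-invariant $q$-form $\omega$ on $\H^{n+1}$ restricts on $\{z=0,\ y=t\}$ to some $n_u\hat\omega_t(u)$. Let $c^t(\omega)$ be the mean of $c(\hat\omega_t)$ over $P\backslash\R^k$. This vanishes on exact forms, so $c^t$ is a closed current representing $c$. For $t\ge t_i$, equation \eqref{eq:norm} and Cartan's formula give
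\begin{equation}\label{eq:period}
|c^t(\omega)|\le Ct^{-q-l}\sup|\omega|,\qquad
\Big|\frac{d}{dt}c^t(\omega)\Big|\le Ct^{-q-l-1}\sup|d\omega|,
\end{equation}
with suprema over $\{z=0,\ y=t\}$.

\section{Construction of forms on a cusp}\label{sec:forms}

A closed $P$-invariant $q$-form $\phi$ on $\R^n$ has \emph{type $(l,\mu)$} if $\hat\phi=\sum_{w=l}^\mu\phi_w(z)$, where $\phi_w$ has order $w$ and is a homogeneous polynomial in $z$ of degree $\mu-w$.

\begin{lemma}\label{lem:rep}
Let $V$ be irreducible, $q>n/2$ and $l=\lambda_{n-q+1}$. A nonzero class of order $\mu$ in $H^q(P,V)$ has $l\le\mu\le\lambda_1$, and is represented by a form of type $(l,\mu)$.
\end{lemma}

\begin{proof}
No order in $V$ exceeds $\lambda_1$. Take an invariant cocycle $c$ of order $\mu$ as in \eqref{eq:vE}. The form $\phi=n_uc$ has $\hat\phi=n_{-z}c$, so it has type $(w,\mu)$ for some $w$. Closedness gives $\partial\phi_w=0$. If $w<l$, then $\phi_w=\partial\kappa\phi_w$ by Theorem \ref{thm:kostant}. Subtracting $(d+\partial)\kappa\phi_w$ yields a cohomologous form of type $(w+1,\mu)$. We repeat until we reach type $(l,\mu)$. The result would be zero if $\mu<l$.
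\end{proof}

\subsection{A representation which detects every cusp}
For $n/2\le q\le n$, put
\[d=n-q,\qquad l=d+1,\qquad L+1=|\GL_n(\mathbb F_3)|.\]
The number $L+1$ is even and at least $2n$. By Minkowski's lemma, it is divisible by the order of every finite subgroup of $\GL_n(\Z)$.

The standard representation is $W=\C e_+\oplus\C^n\oplus\C e_-$. Its invariant bilinear form is the usual one on $\C^n$, the vectors $e_\pm$ are null, and $\langle e_+,e_-\rangle=1$. For $x,v\in\C^n$,
\[X_xe_-=x,\qquad X_xv=-\langle x,v\rangle e_+,\qquad X_xe_+=0.\]
For a basis $f_1,\dots,f_d$ of an isotropic subspace of $\C^n$, put $F=f_1\wedge\dots\wedge f_d$ and
\[v_F=F^{\otimes(L-l)}\otimes(F\wedge e_-)^{\otimes l}.\]
Let $V$ be the representation generated by all the $v_F$. Each $v_F$ has order $l$ and is a highest weight vector for some Borel subalgebra. Its weight is $(L,\dots,L,\pm l,0,\dots)$, with $d$ entries equal to $L$. So if $q<n$, then $H^{q+1}(\n_n,V)$ is concentrated in order $L$.

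\begin{proposition}\label{prop:nonzero}
For this $V$, every cusp of rank $k\ge q$ carries a form of type $(l,l)$ whose class in $H^q(P,V)$ is nonzero.
\end{proposition}

\begin{proof}
Let $\omega_F=(\iota_F\vol)\otimes v_F$, where $\vol=dx_1\wedge\dots\wedge dx_n$. Then $\partial\omega_F=\sum_a\pm(\iota_{F_a}\vol)\otimes X_{f_a}v_F$, where $F_a$ omits $f_a$. Isotropy gives $X_{f_a}v_F=0$. Hence the constant $\hat\phi=\int_\Theta\omega_{AF}\,dA$ defines a form of type $(l,l)$. We take for $F$ the product of the vectors
\[e_{2a-1}+\sqrt{-1}\,e_{2a}\quad(1\le a\le k-q),\qquad e_{k+a}+\sqrt{-1}\,e_{2(k-q)+a}\quad(1\le a\le n-k).\]
Their span is isotropic because $2(k-q)+n-k\le k$. This is where $q\ge n/2$ is used. Let $F'$ be the product of the first $k-q$ of them.

Let $g\in\La^{k-q}\C^k$ be nonzero and decomposable, and let $u_1,\dots,u_q$ be a basis of its orthogonal space in $\C^k$. Put $H=g\wedge e_{k+1}\wedge\dots\wedge e_n$ and
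\[c_g(\omega)=\big\langle\omega(u_1,\dots,u_q),\ H^{\otimes(L-l)}\otimes(H\wedge e_+)^{\otimes l}\big\rangle.\]
Each $X_{u_a}$ kills the tensor on the right, so $c_g$ vanishes on the coboundaries of $\n_k$. The functional $F\mapsto\vol(F\wedge u_1\wedge\dots\wedge u_q)$ is a nonzero multiple of $\langle F,H\rangle$. After scaling $u_1$, we therefore have
\[c_g(\omega_{AF})=\langle AF,H\rangle^{L+1}=\langle A'F',g\rangle^{L+1}\]
for $A=(A',A'')\in\Theta\subset\mathrm O(k)\times\mathrm O(n-k)$. The last equality holds because $\langle AF,H\rangle=\langle A'F',g\rangle\det A''$.

The matrices $A'$ form the point group $\Theta'$ of a crystallographic group, so $|\Theta'|$ divides $L+1$. Put $\tau=\sum_{A'\in\Theta'}(A'F')^{\otimes(L+1)}$. If two of the vectors $A'F'$ are proportional, their ratio is an $(L+1)$-st root of unity, so they give equal terms. The $(L+1)$-st powers of at most $L+1$ pairwise nonproportional vectors are linearly independent. Thus $\tau\ne0$. Expanding $\langle\tau,\bar\tau\rangle>0$, we find $g=A'\overline{F'}$ with
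\[c_g(\hat\phi)=|\Theta'|^{-1}\langle\tau,g^{\otimes(L+1)}\rangle\ne0.\]
The claim follows from \eqref{eq:vE}.
\end{proof}

\subsection{Truncation}
The following recursion is a version of the splitting operator in the Bernstein--Gelfand--Gelfand construction \cite{CSS}. Here $V$, $l$ and $L$ are again general.

\begin{lemma}\label{lem:trunc}
Suppose $H^{q+1}(\n_n,V)$ is concentrated in order $L$, and let $\phi$ have type $(l,\mu)$ with $\mu\le L$. For $R\ge1$ there is a smooth $P$-invariant form $\phi^R$, equal to $\phi$ for $|z|\le R$ and to zero for $|z|\ge2R$, such that
\[|\phi^R|\le CR^{\mu-l}y^{q+l},\qquad|d\phi^R|\le CR^{\mu-L-1}y^{q+1+L}\qquad(y\le R).\]
The same bounds hold for derivatives of any fixed order.
\end{lemma}

\begin{proof}
Let $\chi(z)$ be a smooth radial function equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Put $\phi_w=0$ for $w>\mu$. Define $\psi_l=\chi\phi_l$ and, for $l\le w<L$,
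\[\beta_w=d\psi_w+\chi\,\partial\phi_{w+1},\qquad\psi_{w+1}=\chi\phi_{w+1}-\kappa\beta_w.\]
We claim that $\partial\psi_w=-d\psi_{w-1}$, where $\psi_{l-1}=0$. This holds for $w=l$. If it holds for some $w<L$, then $\partial\beta_w=-d\partial\psi_w=0$. Since $\beta_w$ has degree $q+1$ and order $w\ne L$, we get $\beta_w=\partial\kappa\beta_w$. This is the claim for $w+1$.

By induction, $\beta_w=0$ and $\psi_w=\phi_w$ for $|z|\le1$, and $\psi_w=0$ for $|z|\ge2$. All the $\psi_w$ are $\Theta$-equivariant. Set $\widehat{\phi^R}=\sum_{w=l}^LR^{\mu-w}\psi_w(z/R)$. Its differential telescopes:
\[(d+\partial)\widehat{\phi^R}=R^{\mu-L-1}(d\psi_L)(z/R).\]
The estimates follow from \eqref{eq:norm}.
\end{proof}

\section{Construction of Eisenstein classes}\label{sec:eis}

\begin{proposition}\label{prop:eis}
Let $\phi$ be a $q$-form of type $(l,\mu)$ on the cusp $P=\Ga_i$, with $q+l>0$. Assume one of the following:
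\begin{enumerate}
\item $P$ is bounded, and the Poincar\'e series converges at $q+l$;
\item $q<n<q+l$, the space $H^{q+1}(\n_n,V)$ is concentrated in order $L$, and
\begin{equation}\label{eq:cond}
q+\mu<(1-\theta)(q+1+L).
\end{equation}
\end{enumerate}
Let $c_j$ be functionals on $H^q(\Ga_j,V)$, almost all zero, which vanish in orders less than $l$. If $\sum_jc_j\circ r_j=0$ on $H^q(\Ga,V)$, then $c_i[\phi]=0$.
\end{proposition}

\begin{proof}
We may assume $\Ga\ne P$. Note that $\ga Z_j$ is disjoint from $T$ unless $j=i$ and $\ga\in P$. Put $s=q+l$.

(1) Where $|z|$ and $y$ are bounded, $\phi$ and its derivatives are $O(y^s)$. By Lemma \ref{lem:bdd}, the series $E=\sum_{P\backslash\Ga}\ga^*\phi$ converges to a smooth closed form. In the coordinates of the $j$-th cusp, write $\ga^{-1}o=(x_\ga,y_\ga)$. At $(x,t)\in Z_j$, the same lemma gives
\[t^{-s}|E-\delta_{ij}\phi|\le C\sum_{\ga\in\Ga}\Big(\frac{2y_\ga}{|x-x_\ga|^2+y_\ga^2+t^2}\Big)^s.\]
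The right side decreases to zero as $t\to\infty$, uniformly for $x$ in a compact fundamental domain. By \eqref{eq:period}, $c_j(r_j[E])=\delta_{ij}c_i[\phi]$. Summing over $j$ gives $c_i[\phi]=0$.

(2) Condition \eqref{eq:cond} implies $\mu\le L$, so Lemma \ref{lem:trunc} applies. For large $R$ we have $b\le R$, and we define the \emph{truncated Eisenstein series}
\[E^R=\sum_{\ga\in P\backslash\Ga}\ga^*\phi^R.\]
Both $s$ and $q+1+L$ exceed $n$. So Lemmas \ref{lem:pack} and \ref{lem:trunc} give, for all $p\in\H^{n+1}$,
\begin{equation}\label{eq:key}
\sum_{\ga p\notin T}|\phi^R|_{\ga p}\le C_R,\qquad
\sum_{\ga p\notin T}|d\phi^R|_{\ga p}\le\epsilon_R:=CR^{\mu-L-1+\theta(q+1+L)},
\end{equation}
and likewise for all derivatives. By \eqref{eq:cond}, $\epsilon_R\to0$.

Only finitely many cosets carry a point of a given compact set into $T$. Their terms are closed on that set once $R$ is large. Hence the series converges locally in every $L^1$ Sobolev norm, $E^R$ is smooth, and $dE^R\to0$ locally uniformly with all derivatives.

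The compactly supported current $\sum_jc_j^{t_j}$ on $\Ga\backslash\H^{n+1}$ vanishes on closed forms. By de Rham's theorem it is the boundary of a compactly supported current $S$. Therefore
\begin{equation}\label{eq:stokes}
\sum_jc_j^{t_j}(E^R)=S(dE^R)\longrightarrow0\qquad(R\to\infty).
\end{equation}
On $Z_j$, the form $\omega=E^R-\delta_{ij}\phi$ satisfies $|\omega|\le C_R$ and $|d\omega|\le\epsilon_R$ by \eqref{eq:key}. The first inequality in \eqref{eq:period} shows that $c_j^t(\omega)\to0$ as $t\to\infty$. Integrating the second from $t_j$ to $\infty$ gives $|c_j^{t_j}(\omega)|\le C\epsilon_R$. So the left side of \eqref{eq:stokes} tends to $c_i[\phi]$, which must be zero.
\end{proof}

We use the proposition in its dual form. Suppose that for each $i$ we have a class $\alpha_i$ which is a sum, possibly empty, of classes satisfying its hypotheses with the same $l$. Then $(c_j)\mapsto\sum_jc_j(\alpha_j)$ vanishes on the kernel of the map $(c_j)\mapsto\sum_j[c_j^{t_j}]\in H_q(\Ga,V^*)$. It is therefore induced by a functional on $H_q(\Ga,V^*)$. This is a class $E\in H^q(\Ga,V)$ such that
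\begin{equation}\label{eq:dual}
r_j(E)-\alpha_j\text{ has only components of order less than $l$, for every }j.
\end{equation}

\subsection*{Proof of Theorem \ref{thm:onto}}
Put $l=\lambda_{n-q+1}$, and $\alpha_j=0$ for $j\notin I$. By Lemma \ref{lem:rep}, each $\alpha_i$ is a sum of classes of forms of type $(l,\mu)$ with $\mu\le\lambda_1$. In case (2) we have $\theta=0$ and $L=\lambda_{n-q}=\lambda_1$, so \eqref{eq:cond} holds. The same lemma shows that no cusp has cohomology in orders less than $l$. Thus \eqref{eq:dual} is the assertion.\qed

\subsection*{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:cusp}}
Take $V$ and a nonzero class $\alpha_i$ from Proposition \ref{prop:nonzero}, and put $\alpha_j=0$ for $j\ne i$. Here $q+\mu=q+l=n+1$. If $q=n$, case (1) of Proposition \ref{prop:eis} applies. Otherwise $n\ge2$ and $\theta\le1/3$, so
\[(1-\theta)(q+1+L)\ge\tfrac23\big(\tfrac n2+2n\big)>n+1,\]
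and case (2) applies. Let $E_i$ be the class in \eqref{eq:dual}. The component of order $l$ of $r_j(E_i)$ is $\delta_{ij}\alpha_i$, which proves (1). For $q>n/2$ there are no lower orders, which proves (2). The corollary follows from Selberg's lemma, since $H^q(\Ga,V)$ is finite dimensional for groups of type $FP_q$.\qed

\section{Eisenstein classes with $\ell^2$-coefficients}\label{sec:l2}

The terms of an Eisenstein series of degree $q$ with trivial coefficients are square summable when $\delta(\Ga)<2q$. We make them orthogonal by passing to a Dehn filling. The cone construction goes back to Gromov and Mosher--Sageev; see \cite{FM}. For $\ell^2$-Betti numbers of Dehn fillings, see also \cite{PS}. What matters here is that the depth of the filling does not depend on the cusps.

\begin{proposition}\label{prop:l2}
Suppose $\delta(\Ga)<2q$, and that $\C$ has a free $\C\Ga$-resolution whose $q$-th term has finite rank $b_q$. Let $\Ga_1,\dots,\Ga_N$ be bounded cusps with trivial holonomy, of ranks $k_1,\dots,k_N$. Then
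\[\sum_{i=1}^N\binom{k_i}{q}m^{-k_i}\le b_q,\]
where the integer $m$ depends only on $n$, $q$ and $\delta(\Ga)$.
\end{proposition}

\begin{proof}
\emph{The filling.} Choose $0<a<1$ and $\rho\ge1$ with $s:=2qa/(1+1/\rho)>\delta(\Ga)$. The sets $\ga T_i$, $i\le N$, are disjoint horoballs. Shrink each by the distance $\rho$, and let $\H_0$ be the complement of their interiors. It is contractible. On each boundary horosphere, the shortest translation has a length $\ell_0$ depending only on $n$ and $\rho$. Put $\nu=\sqrt{1-a^2}$ and choose $m\ge2\pi/(\nu\ell_0)$. Let $M_i$ be the quotient of the $i$-th horosphere by $m\Ga_i$. It is flat with injectivity radius at least $\pi/\nu$, so it is $\mathrm{CAT}(\nu^2)$.

Define $t_0$ by $\tanh at_0=a$, and put
\[\psi(t)=\frac\nu a\sinh a(t+t_0)\quad(-t_0\le t\le0),\qquad\psi(t)=e^t\quad(t\ge0).\]
This function is $C^1$, and satisfies $\psi''\ge a^2\psi$, $\psi(-t_0)=0$ and $\psi'(-t_0)=\nu$. Under these conditions, the warped product $[-t_0,\infty)\times_\psi M_i$ is $\mathrm{CAT}(-a^2)$ by \cite[Theorem 1.1]{AB}. Its part $t\ge0$ carries the hyperbolic metric. Let $\mathcal C_i$ be the cone $t\le0$.

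Attach the quotients of the $\mathcal C_i$ by $Q_i=\Ga_i/m\Ga_i$ to $\Ga\backslash\H_0$. The result is a complete orbispace of curvature at most $-a^2$. Its fundamental group is $Q=\Ga/K$, where $K$ is normally generated by the $m\Ga_i$. Such an orbispace is developable, with $\mathrm{CAT}(-a^2)$ universal cover $\bar X$ \cite[III.$\mathcal G$.2.15]{BH}. Thus $\bar X$ is $K\backslash\H_0$ with the cones $g\mathcal C_i$, $g\in Q/Q_i$, attached.

\emph{The cocycles.} Fix $i$, and take coordinates in which its horosphere is $y=1$. Let $f$ be the radial projection of the complement of the open cone $\mathcal C_i$ onto $M_i=\partial\mathcal C_i$. By comparison, its infinitesimal Lipschitz constant at distance $r$ from $\mathcal C_i$ is at most $e^{-ar}$. Call a point \emph{visible} if its geodesic to $\mathcal C_i$ meets no apex. On the other points $f$ takes only countably many values.

Let $x\in K\backslash\H_0$ be visible, at distance $r$ from $\mathcal C_i$. Consider a passage of its geodesic through a cone, of length $\ell$. It projects to a geodesic of length $D<\pi/\nu$ in the base, and
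\[\sinh(a\ell/2)=\frac a\nu\sin(\nu D/2)\ge aD/\pi.\]
Hence $D/2\le\frac\pi2\sinh(\ell/2)\le\sinh\frac{\ell+1}2$. Two points at Euclidean distance $D$ on a horosphere are at hyperbolic distance $2\operatorname{arsinh}(D/2)$, which is thus at most $\ell+1$. There are at most $1+r/\rho$ passages. Lifting the geodesic, we find a lift $p\in\H_0$ of $x$ with $-\log y(p)\le(1+1/\rho)r+1$. That is,
\begin{equation}\label{eq:visible}
e^{-2qar}\le Cy(p)^s.
\end{equation}

Let $\omega$ be a constant $q$-form on $M_i$. For a smooth singular $q$-simplex $\sigma$ in $\H_0$, with image $\bar\sigma$ in $\bar X$, define a function on $Q$ by
\[E_\omega(\sigma)(g)=\int_{f\circ g^{-1}\circ\bar\sigma}\omega.\]
By Stokes' theorem for Lipschitz chains, $E_\omega$ is a $\Ga$-equivariant cocycle. A Lipschitz map has derivative zero almost everywhere on each level set, so only visible points contribute. If $E_\omega(\sigma)(g)\ne0$, then \eqref{eq:visible} gives $\ga\in\Ga$ over $g^{-1}$ with $|E_\omega(\sigma)(g)|^2\le C_\sigma y(\ga o)^s$. Different $g$ give different cosets $(m\Ga_i)\ga$. By Lemma \ref{lem:bdd}, $E_\omega$ takes values in $\ell^2(Q)$.

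\emph{The count.} Restriction to the subgroups $m\Ga_j$ gives a map
\[H^q(\Ga,\ell^2(Q))\to\bigoplus_{j=1}^NH^q(M_j,\C)\otimes\ell^2(Q_j\backslash Q)\]
commuting with right translations by $Q$. If $g^{-1}\mathcal C_j\ne\mathcal C_i$, then $f$ is defined on that whole cone, so it is null-homotopic on $g^{-1}M_j$. Hence $[E_\omega]$ maps to $[\omega]\otimes1_{Q_i}$ in the $i$-th summand. So the map has dense image.

Now compute with the given resolution. The cocycles form a closed invariant subspace of $\ell^2(Q)^{b_q}$. The map is given on it by evaluation on finitely many cycles with coefficients in $\C Q$, so it is bounded. The von Neumann dimension of the target is therefore at most $b_q$. Since $\ell^2(Q_j\backslash Q)$ has dimension $m^{-k_j}$, this is the required inequality.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:l2}}
A finitely generated linear group has a subgroup of finite index in which no eigenvalue is a nontrivial root of unity \cite[Theorem 6.11]{Ra}. This subgroup is torsion free, and its cusps of finite holonomy have trivial holonomy. Passing to it preserves the hypotheses and does not decrease the number of cusps in question. By Proposition \ref{prop:l2}, that number is at most $m^nb_q$.\qed

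\section{Groups with infinitely many cusps}\label{sec:ex}

As in \cite{KP,Ka95,BM}, our groups are kernels of maps to $\Z$ built from fibered manifolds. As in \cite{LMP}, we use algebraic fibering in higher dimensions. In this section groups may have torsion and reverse orientation, and finite groups count as convex cocompact.

Write $\La(A)$ and $\Om(A)$ for the limit set and its complement in $\R^n\cup\{\infty\}$. The spherical derivative always satisfies $|g'(x)|\ge e^{-d(o,go)}$. For $x$ in a compact subset of $\Om(A)$, one has the standard bound
\begin{equation}\label{eq:der}
|g'(x)|\le c\,e^{-d(o,go)}\qquad(g\in A).
\end{equation}

\subsection{A combination lemma}
We need a form of Maskit's combination theorem \cite{Ma} which controls the Poincar\'e series.

\begin{lemma}\label{lem:comb}
Let $A$ and $B_0$ be discrete groups whose Poincar\'e series converge at $s$. Let $C\ne A$ be a convex cocompact subgroup of $A\cap B_0$ which is separable in $B_0$. Suppose that $\Sigma=\La(B_0)\setminus\La(C)$ is a nonempty subset of $\Om(A)$, and that $g\Sigma\cap\Sigma=\emptyset$ for $g\in A\setminus C$.

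Then there are a subgroup $B\supset C$ of finite index in $B_0$ and disjoint open $C$-invariant sets $X,Y\subset\Om(C)$, with $X$ an arbitrarily small neighborhood of $\Sigma$, such that the following hold. Put $A'=\langle A,B\rangle$, $D_A=\Om(A)\setminus AX$ and $D_B=\Om(B)\setminus BY$.
\begin{enumerate}
\item $A'=A*_CB$, and its Poincar\'e series converges at $s$.
\item $D_A\cup D_B\subset\Om(A')$. If $U,U'\in\{A,B\}$, $w\in A'$ and $wD_U\cap D_{U'}\ne\emptyset$, then $w\in U'U$. This remains true when $A$ and $B$ are replaced by subgroups which meet $C$ in the same subgroup of finite index.
\item Suppose that $g_m\in A$ and $g_m\cdots g_1x\in X$ for all odd $m$, and that $g_m\in B$ and $g_m\cdots g_1x\in Y$ for all even $m$. Then $x$ is a limit point of any subgroup of $A'$ containing all the $g_m$ and a finite index subgroup of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $C$-invariant conformal metric on $\Om(C)$ and a compact set $\mathcal K$ with $C\mathcal K=\Om(C)$. Let $\rho$ be the distance to $\Sigma$, and let $\|g'\|$ be the derivative in this metric. The quotient $C\backslash\Sigma$ is compact and $A$ acts properly on $\Om(A)$. So for small $\eta$, the set $\{\rho\le3\eta\}$ lies in $\Om(A)$ and is disjoint from its translates by $A\setminus C$.

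The set $\{\rho\ge\eta\}\subset\Om(B_0)$ is also compact modulo $C$. So it meets its $B_0$-translates only for finitely many double cosets of $C$. By separability, we may choose $B$ avoiding the nontrivial ones. Then for $g\in A\setminus C$ and $h\in B\setminus C$,
\begin{equation}\label{eq:pingpong}
g\{\rho\le3\eta\}\subset\{\rho>3\eta\},\qquad h\{\rho\ge\eta\}\subset\{\rho<\eta\}.
\end{equation}
Put $X=\{\rho<2\eta\}$, $Y=\{\rho>2\eta\}$ and
\[\alpha=\sup_{x\in X}\sum_{g\in C\backslash A}\|g'(x)\|^s,\qquad
\beta=\sup_{x\in Y}\sum_{h\in C\backslash B,\ h\notin C}\|h'(x)\|^s.\]
By invariance we may take $x$, $gx$ and $hx$ in $\mathcal K$. Then \eqref{eq:der} gives $\alpha<\infty$ and $\beta\le c\sum_{h\in B\setminus C}e^{-sd(o,ho)}$, with $c$ independent of $B$. Using separability again, we arrange $\alpha\beta<1$.

Fix $x\in X$, and consider the reduced words $w$ of the abstract amalgam whose rightmost letter is in $A$. By \eqref{eq:pingpong} and the chain rule, the sum of $\|w'(x)\|^s$ over their cosets $Cw$ is at most $(1+\alpha)/(1-\alpha\beta)$. Choosing representatives with $wx\in\mathcal K$, we get from \eqref{eq:der} that
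\[\sum_{f\in C}e^{-sd(o,fwo)}\le\sum_{f\in C}|(fw)'(x)|^s\le c\|w'(x)\|^s.\]
Words ending in $B$ are treated with a point of $Y$. So the Poincar\'e series converges when summed over the abstract amalgam. Hence $A'$ is discrete and the kernel of $A*_CB\to A'$ is finite. A finite normal subgroup of a nontrivial amalgam lies in $C$, so the kernel is trivial. This proves (1).

The set $D_A$ lies in the open set $\Om(A)\setminus A\{\rho\le\eta\}$. By \eqref{eq:pingpong}, every $w\notin A$ maps this open set into $A\{\rho<\eta\}$. Likewise, every $w\notin B$ maps $\Om(B)\setminus B\{\rho\ge3\eta\}$ into $B\{\rho>3\eta\}$, and every $w\notin BA$ maps $D_A$ into $BY$. This proves (2), and the argument applies to the subgroups mentioned there.

In (3), $g_m\notin C$ for $m\ge2$, since $X\cap Y=\emptyset$. Applying $\alpha\beta<1$ to the inverses gives $\|(g_m\cdots g_1)'(x)\|\to\infty$. Compose with elements of the given subgroup of $C$ to keep the images of $x$ in a compact subset of $\Om(C)$. The spherical derivatives at $x$ then tend to infinity, so $x$ is a limit point by \eqref{eq:der}.
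\end{proof}

\subsection{A parabolic group and a sphere}
Let $P\cong(\Z/2*\Z/2)^k$, with its $2k$ standard generators $\iota_i^\pm$. A \emph{clique} $\tau$ is a set of commuting generators, and $\Phi_\tau$ is the finite group it generates. We let $P$ act properly by isometries of $\R^n$, cocompactly on a subspace $\R^k$ and with finite holonomy. We also choose a round sphere $S$ of dimension $2q<n$. It spans a rational affine subspace, has a rational center, and has squared radius in $\sqrt2\,\Q$. The fixed spaces of the $\Phi_\tau$ will be rational. So the fixed set $S_\tau$ of $\Phi_\tau$ in $S$ is empty or a sphere. We require:
\begin{enumerate}
\item[(S1)] If $p\in P$ and $x,px\in S$, then $px=x$. The stabilizer of each $x\in S$ is some $\Phi_\tau$.
\item[(S2)] If $|\tau|\le q$, then $S_\tau$ is nonempty of dimension at least $2(q-|\tau|)$.
\end{enumerate}

Suppose $q=1$ and $n\ge\max(3,k)$. Take the sphere $|x|^2=\sqrt2$ in the span of the vectors $(1^a,2^a,\dots,n^a)$, $a=0,1,2$. The functions $\pm x_i$ attain their maxima on $S$ at distinct points. For $i\le k$, let $\iota_i^\pm$ be the reflection in $x_i=\pm c_i$, where $c_i$ is rational and slightly less than $\max_Sx_i$. Then $S$ leaves the fundamental domain $\{|x_i|\le c_i,\ i\le k\}$ in $2k$ small disjoint caps. Each cap is folded into the domain by the reflection in its wall, which strictly decreases $|x|$ off the wall. The folded caps are disjoint, so folding is injective on $S$. This gives (S1). The $S_\tau$ with $|\tau|=1$ are circles, which gives (S2).

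For general $q$, it suffices to treat $n=3k+2q+1$. Use coordinates $v\in\R^{2q+1}$ and $(x_i,u_i^+,u_i^-)\in\R^3$, $i\le k$. Let $\iota_i^\pm$ send $x_i$ to $\pm2-x_i$ and $u_i^\pm$ to $-u_i^\pm$, and fix the other coordinates. Choose $2k$ rational linear forms $\ell_i,\ell_i'$ in $v$, any $2q$ of which are independent. For rational $0<\eta\le1$, consider the affine subspace
\[x_i=\ell_i(v),\qquad u_i^\pm=\ell_i(v)\mp1+\eta\ell_i'(v).\]
Let $S$ be a sphere in it centered at $v=0$. The fixed set of $\iota_i^\pm$ in the subspace is $\{\ell_i=\pm1,\ \ell_i'=0\}$. So (S2) holds with equality for a large radius independent of $\eta$. Now take $\eta$ so small that $|\eta\ell_i'|<4$ on $S$. The first part of (S1) holds because $P$ preserves $v$. An involution in the $i$-th factor fixes a space $\{x_i=\pm1+4m,\ u_i^\pm=0\}$ with $m\in\Z$. This meets $S$ only if $m=0$, which gives the second part.

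In both cases $S$ is the projective null cone of a quadratic form over $\Q(\sqrt2)$ of signature $(2q+1,1)$ with definite conjugate. Its integral automorphisms form a cocompact lattice of $\H^{2q+1}$. By \cite{BHW,Ag}, this has a torsion free subgroup $\Delta$ of finite index which is residually finite rationally solvable (RFRS) and whose convex cocompact subgroups are separable. Let $\Delta$ act on $\R^{n+1,1}$, trivially on the orthogonal complement of the span of $S$.

If $S_\tau\ne\emptyset$, let $\Delta_\tau<\Delta$ be the subgroup acting trivially on the orthogonal complement of the span of $S_\tau$. By rationality, it is a cocompact lattice of the hyperbolic space bounded by $S_\tau$. It commutes with $\Phi_\tau$, which acts trivially on that span. Put $\Delta_\tau=1$ if $S_\tau=\emptyset$.

\begin{proposition}\label{prop:build}
Let $s>\max(2q,k/2)$. There are a discrete group $A\supset P$ and subgroups $F_\tau<A\cap\Delta_\tau$ of finite index in $\Delta_\tau$, with $F_\sigma\subset F_\tau$ for $\tau\subset\sigma$, such that:
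\begin{enumerate}
\item[(i)] The Poincar\'e series of $A$ converges at $s$, and $\La(A)\setminus\{\infty\}$ is within bounded distance of $\R^k$.
\item[(ii)] Each $F_\tau$ is convex cocompact, and $\Sigma_\tau=S_\tau\setminus\La(F_\tau)$ lies in $\Om(A)$. If $w\in A$ and $w\Sigma_\tau\cap\Sigma_{\tau'}\ne\emptyset$, then $w\in F_{\tau'}PF_\tau$.
\item[(iii)] There is a retraction $\pi:A\to F_\emptyset$ which kills $P$.
\item[(iv)] $A$ acts on an acyclic cube complex with one orbit of cubes for each clique $\tau$. This orbit contains a $|\tau|$-cube $\square_\tau$ with stabilizer $\Phi_\tau\times F_\tau$, where $\Phi_\tau$ acts by coordinate reflections and $F_\tau$ acts trivially. Its faces are the $\Phi_\tau$-translates of the $\square_{\tau'}$, $\tau'\subset\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Properties (i)--(iv) hold for $A=P$ and $F_\tau=1$, with the standard cubulation of $\R^k$. We go through the cliques $\sigma$ in order of decreasing size, and enlarge $F_\sigma$ to a subgroup of finite index while keeping (i)--(iv). If $\Sigma_\sigma=\emptyset$, then $F_\sigma$ already has finite index. Otherwise put $C=\Phi_\sigma\times F_\sigma$ and $B_0=\Phi_\sigma\times\Delta_\sigma$.

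For $\tau\supsetneq\sigma$ we already have $S_\tau=\La(F_\tau)\subset\La(F_\sigma)$. So points of $\Sigma_\sigma$ have stabilizer exactly $\Phi_\sigma$ in $P$. By (ii) and (S1), for $w\in A$,
\begin{equation}\label{eq:meet}
w\Sigma_\tau\cap\Sigma_\sigma\ne\emptyset\quad\Longrightarrow\quad\tau\subset\sigma\text{ and }w\in CF_\tau.
\end{equation}
The case $\tau=\sigma$ shows that Lemma \ref{lem:comb} applies. Each $F_\tau\backslash\Sigma_\tau$ is compact and $A$ acts properly on $\Om(A)$. So we can take $X$ so small that \eqref{eq:meet} holds with $X$ in place of $\Sigma_\sigma$. We obtain $B=\Phi_\sigma\times B_\sigma$ and $A'=A*_CB$. Put
\[F'_\tau=\langle F_\tau,B_\sigma\rangle=F_\tau*_{F_\sigma}B_\sigma\quad(\tau\subset\sigma),\qquad F'_\tau=F_\tau\quad(\tau\not\subset\sigma).\]
The retraction extends over $B$ by projection to $B_\sigma$, which gives (iii).

For (i), note that $\La(A')\subset\La(A)\cup AX$, and that $AX$ lies in the $A$-orbit of a compact subset of $\Om(A)$. Let $x$ lie in that compact set and let $w\in A$. If $w\infty\ne\infty$, then $|wx-w\infty|=r_w^2/|x-w^{-1}\infty|$, where $r_w$ is the radius of the isometric sphere. The denominator is bounded below, since $w^{-1}\infty\in\La(A)$. The radii are bounded by the Margulis lemma, since $P$ contains a translation. If $w\infty=\infty$, then $w$ is a Euclidean isometry preserving $\La(A)$, and preserving $\R^k$ when $A=P$. Thus $AX$ is within bounded distance of $\R^k$.

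For (ii), let $x\in\Sigma'_\tau=S_\tau\setminus\La(F'_\tau)$. If $x\notin D_A$, then by \eqref{eq:meet} we have $\tau\subset\sigma$, and an element of $F_\tau$ moves $x$ into $X$. The new point is in $\Sigma'_\tau$, hence in $\Om(B)$. If it is not in $D_B$, an element of $B_\sigma$ moves it into $Y$, and we start again. By Lemma \ref{lem:comb}(3), this process stops. So $x$ is $F'_\tau$-equivalent to a point of $D_A$ or, only if $\tau\subset\sigma$, of $D_B$. In particular $\Sigma'_\tau\subset\Om(A')$.

Suppose also that $wx\in\Sigma'_{\tau'}$ with $w\in A'$. Move both points as above and apply Lemma \ref{lem:comb}(2). Any resulting factor in $B_\sigma$ can be absorbed into $F'_\tau$ or $F'_{\tau'}$. We are reduced to $w\in A$, where the old property (ii) applies.

For $\tau\subset\sigma$, the same process applies to $F_\tau$ and $B_\sigma$ acting on all of $\Om(F'_\tau)$. It shows that this set is the $F'_\tau$-orbit of
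\[(\Om(F_\tau)\setminus F_\tau X)\cup(\Om(B_\sigma)\setminus B_\sigma Y).\]
These two pieces are compact modulo $F_\tau$ and $B_\sigma$. So $F'_\tau\backslash\Om(F'_\tau)$ is compact. Since $2q<n$, the sphere $S$ bounds a $\Delta$-invariant round ball in $\R^n$, which is a model of $\H^{2q+1}$. It follows that $F'_\tau$ is convex cocompact.

For (iv), let $\mathcal X$ be the old complex, and let $B$ act on $\square_\sigma$ through $\Phi_\sigma$. Define $\mathcal X'$ as the pushout of
\[A'\times_A\mathcal X\longleftarrow A'\times_C\square_\sigma\longrightarrow A'\times_B\square_\sigma.\]
The double mapping cylinder is a tree of acyclic spaces, so it is acyclic. For $\tau\subset\sigma$, the cubes of type $\tau$ in the three spaces are indexed by the cosets of $\Phi_\tau F_\tau$, $\Phi_\tau F_\sigma$ and $\Phi_\tau B_\sigma$. Those in $\mathcal X'$ are therefore indexed by the cosets of $\Phi_\tau\times F'_\tau$. The preimage in the mapping cylinder of such an open cube is its product with the Bass--Serre tree of $F'_\tau$. The other open cubes are unchanged. So $\mathcal X'$ is acyclic.
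\end{proof}

\subsection*{Proof of Theorem \ref{thm:ex}}
We use two results on Novikov homology. Let $F$ be a nontrivial finitely generated RFRS group, and take a finite free $\Q F$-complex whose $\ell^2$-Betti numbers vanish in degrees at most $q$. By \cite[Theorem 5.2]{Ki}, there are a subgroup $H$ of finite index and a nonzero $\psi:H\to\Z$ such that the homology of the complex over the Novikov rings $\widehat{\Q H}^{\pm\psi}$ vanishes in those degrees. Second, if a group of type $FP_j$ has vanishing homology in degrees at most $j$ over both Novikov rings of a nonzero map to $\Z$, then the kernel of that map is of type $FP_j$ \cite{Fi}.

Take $A$ from Proposition \ref{prop:build}, with $s<\max(2q,k/2)+\epsilon$. For $|\tau|\le q$, the group $F_\tau$ is the fundamental group of a closed hyperbolic manifold, or a circle, of dimension greater than $2(q-|\tau|)$. So its $\ell^2$-Betti numbers vanish in degrees at most $q-|\tau|$ \cite{Do}. Induce a finite free resolution for each such $F_\tau$ to $F_\emptyset$, shift it up by $|\tau|$, and apply the first result to the direct sum. We obtain $H<F_\emptyset$ and $\psi$.

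Over $H$, this complex is a sum of complexes induced from the groups $H'=H\cap fF_\tau f^{-1}$, $f\in F_\emptyset$. The Novikov ring of $H'$ is a $\Q H'$-direct summand of that of $H$. So the Novikov homology of $H'$ vanishes in degrees at most $q-|\tau|$. Vanishing in degree zero means that $\psi|_{H'}\ne0$. By the second result, $\ker\psi|_{H'}$ is of type $FP_{q-|\tau|}$.

Let $N=\pi^{-1}(\ker\psi)$ act on the complex in (iv). Its orbits of cubes of type $\tau$ correspond to $\ker\psi\backslash F_\emptyset/F_\tau$. For $|\tau|\le q$ this set is finite, since $\psi|_{H'}\ne0$ for each $H'$. The stabilizers map with finite kernel onto the groups $\ker\psi|_{H'}$. A group acting on an acyclic complex, with finitely many orbits in the $q$-skeleton and with stabilizers of $j$-cells of type $FP_{q-j}$, is of type $FP_q$ \cite[Proposition 1.1]{Br}. So $N$ is of type $FP_q$.

By (i), $P$ has finite index in the stabilizer $A_\infty$. Thus $\pi(A_\infty)$ is finite, hence trivial, and $N$ contains every conjugate of $A_\infty$. The $N$-orbits in $A\infty$ correspond to the infinite set $\ker\psi\backslash F_\emptyset$. They are bounded cusps of rank $k$ and finite holonomy. Take for $\Ga$ a torsion free, orientation preserving subgroup of finite index in $N$.

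Finally, suppose $q=k$, and use the second configuration. Every clique has $|\tau|\le q$, and every $F_\tau$ belongs to a manifold of odd dimension. All the $\ell^2$-Betti numbers vanish, so the argument applies in all degrees and gives type $FP_\infty$.\qed

\section{Further discussions}\label{sec:further}

\subsection*{The hypotheses in Theorem \ref{thm:l2}}
We have not removed the conditions on the cusps in this theorem. Boundedness is used only to make $\sum_{P\backslash\Ga}y(\ga o)^s$ converge for some $s<2q$. Finite holonomy is used to obtain one filling depth for all cusps. In particular, for $k=2$ our results confirm the conjecture of \cite{LW} only for these cusps. When $n\le2q$, Corollary \ref{cor:cusp} needs neither condition.

\subsection*{Surjectivity}
For an unbounded cusp of infinite holonomy, Proposition \ref{prop:eis} extends the classes whose order satisfies \eqref{eq:cond}. This suffices for counting cusps. We do not determine whether the classes of higher order extend.

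\begin{thebibliography}{BHW11}
\bibitem[Ag08]{Ag} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008).
\bibitem[AB04]{AB} S. Alexander and R. Bishop, \emph{Curvature bounds for warped products of metric spaces}, Geom. Funct. Anal. 14 (2004).
\bibitem[BHW11]{BHW} N. Bergeron, F. Haglund and D. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. 83 (2011).
\bibitem[BM94]{BM} B. Bowditch and G. Mess, \emph{A $4$-dimensional Kleinian group}, Trans. Amer. Math. Soc. 344 (1994).
\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[Br87]{Br} K. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987).
\bibitem[CSS01]{CSS} A. \v Cap, J. Slov\'ak and V. Sou\v cek, \emph{Bernstein--Gelfand--Gelfand sequences}, Ann. of Math. 154 (2001).
\bibitem[Do79]{Do} J. Dodziuk, \emph{$L^2$ harmonic forms on rotationally symmetric Riemannian manifolds}, Proc. Amer. Math. Soc. 77 (1979).
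\bibitem[EZ13]{EZ} V. Erlandsson and S. Zakeri, \emph{A discreteness criterion for groups containing parabolic isometries}, arXiv:1304.2298.
\bibitem[Fi24]{Fi} S. Fisher, \emph{Improved algebraic fibrings}, Compos. Math. 160 (2024).
\bibitem[FM10]{FM} K. Fujiwara and J. Manning, \emph{CAT$(0)$ and CAT$(-1)$ fillings of hyperbolic manifolds}, J. Differential Geom. 85 (2010).
\bibitem[Ha75]{Ha} G. Harder, \emph{On the cohomology of discrete arithmetically defined groups}, in Discrete subgroups of Lie groups and applications to moduli, Oxford Univ. Press, 1975.
\bibitem[Ho26]{Ho} Y. Hou, \emph{Accessible CAT$(-1)$ groups of critical exponent less than one}, arXiv:2609.00557.
\bibitem[IMM24]{IMM} G. Italiano, B. Martelli and M. Migliorini, \emph{Hyperbolic manifolds that fibre algebraically up to dimension $8$}, J. Inst. Math. Jussieu 23 (2024).
\bibitem[Ka95]{Ka95} M. Kapovich, \emph{On the absence of Sullivan's cusp finiteness theorem in higher dimensions}, Amer. Math. Soc. Transl. Ser. 2, 163 (1995).
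\bibitem[Ka09]{Ka09} M. Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. 18 (2009).
\bibitem[KP91]{KP} M. Kapovich and L. Potyagailo, \emph{On the absence of Ahlfors' finiteness theorem for Kleinian groups in dimension three}, Topology Appl. 40 (1991).
\bibitem[Ki20]{Ki} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020).
\bibitem[Ko61]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
\bibitem[LW21]{LW} B. Liu and S. Wang, \emph{Cusps, Kleinian groups and Eisenstein series}, arXiv:2110.01131.
\bibitem[LW23]{LW23} B. Liu and S. Wang, \emph{Discrete subgroups of small critical exponent}, Geom. Topol. 27 (2023).
\bibitem[LW26]{LW26} B. Liu and S. Wang, \emph{Actions on CAT$(-1)$ spaces with critical exponent less than $1$}, arXiv:2608.18906.
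\bibitem[LMP21]{LMP} C. Llosa Isenrich, B. Martelli and P. Py, \emph{Hyperbolic groups containing subgroups of type $F_3$ not $F_4$}, arXiv:2112.06531.
\bibitem[Ma88]{Ma} B. Maskit, \emph{Kleinian groups}, Springer, 1988.
\bibitem[PS24]{PS} N. Petrosyan and B. Sun, \emph{$L^2$-Betti numbers of Dehn fillings}, arXiv:2412.16090.
\bibitem[Ra72]{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem[Su81]{Su} D. Sullivan, \emph{A finiteness theorem for cusps}, Acta Math. 147 (1981).
\end{thebibliography}

\end{document}
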